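\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{conv}{Convention}

\begin{document}

\title{The local Shephard problem \\ and new inequalities for mixed multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mixed multiplicities of $k\geqslant 2$ ideals of finite colength in a local ring of dimension $d\geqslant 2$ are positive and satisfy the Hodge index inequalities of Teissier, Rees and Sharp. We determine when these are the only constraints, up to scaling and taking limits: this happens if and only if $k=2$, or $d=2$ and $k\leqslant 4$. This solves the local form of Shephard's problem on mixed volumes.

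In dimension two we find all constraints for every $k$: the matrices of mixed multiplicities generate the cone of completely positive matrices. In every higher dimension we prove an inequality for three ideals that follows neither from the Hodge index inequalities nor from complete positivity. The same answers hold for mixed covolumes of Newton polyhedra.
\end{abstract}

\section{Introduction}

\subsection{The local Shephard problem}

Let $(R,\m)$ be a Noetherian local ring of dimension $d\geqslant 2$. The \emph{mixed multiplicity} $e(I_1,\ldots,I_d)$ of $\m$-primary ideals is the polarization of the Hilbert--Samuel multiplicity. It is symmetric, it is additive with respect to products of ideals, and $e(I,\ldots,I)=e(I)$. For monomial ideals in $\C[[x_1,\ldots,x_d]]$, it is the lattice mixed covolume of the Newton polyhedra, see \cite{KK}.

A collection $I_1,\ldots,I_k$ defines an \emph{array}, i.e. a family of numbers $e_\alpha$ indexed by the vectors $\alpha\in\Z_{\geqslant 0}^k$ with $|\alpha|=d$. Namely, $e_\alpha$ is the mixed multiplicity in which $I_i$ is repeated $\alpha_i$ times. Let $\varepsilon_1,\ldots,\varepsilon_k$ be the standard basis of $\Z^k$. The \emph{slices} of an array are the symmetric matrices
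$$\bigl(e_{\beta+\varepsilon_i+\varepsilon_j}\bigr)_{i,j=1}^k,\qquad \beta\in\Z_{\geqslant 0}^k,\quad |\beta|=d-2 .$$

\begin{definition}
1. The cone $\MM_{d,k}$ is the closure of the set of positive multiples of the arrays of $k$ ideals, over all Noetherian local rings of dimension $d$.

2. The cone $\NN_{d,k}$ is defined in the same way, using only monomial ideals in $\C[[x_1,\ldots,x_d]]$, i.e. Newton polyhedra.

3. The \emph{Hodge cone} $\HH_{d,k}$ consists of all non-negative arrays with positive semidefinite slices.
\end{definition}

We have $\NN_{d,k}\subset\MM_{d,k}\subset\HH_{d,k}$. The second inclusion is the local Hodge index theorem. The $2\times 2$ minors of the slices give the inequalities of Teissier \cite{T77} and Rees--Sharp \cite{RS}, and the larger minors give their determinantal extensions. The version for coconvex bodies is proved in \cite{KT}.

\begin{problem}\label{prob}
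Do these inequalities form a full set, i.e. is $\MM_{d,k}=\HH_{d,k}$?
\end{problem}

This is the local form of the question that Shephard \cite{Sh} studied for mixed volumes of convex bodies. For $k=2$ the answer is positive and elementary (Lemma \ref{ltwo}). To our knowledge, it has not been determined for any $k\geqslant 3$. We answer the question in all cases.

\begin{theorem}[Section \ref{sclass}]\label{thclass}
For $d\geqslant 2$ and $k\geqslant 2$, the following are equivalent:

1) $\MM_{d,k}=\HH_{d,k}$;

2) $\NN_{d,k}=\HH_{d,k}$;

3) either $k=2$, or $d=2$ and $k\leqslant 4$.
\end{theorem}

\subsection{The missing inequalities}

A symmetric matrix is \emph{completely positive} if it equals $AA^T$ for some rectangular matrix $A$ with non-negative entries. In dimension two, this property accounts for all the missing inequalities.

\begin{theorem}[Section \ref{ssurf}]\label{thcp}
For all $d$ and $k$, every slice of an array in $\MM_{d,k}$ is completely positive. Both $\MM_{2,k}$ and $\NN_{2,k}$ are equal to the cone of completely positive $k\times k$ matrices.
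\end{theorem}

For instance, any five $\m$-primary ideals in a two-dimensional local ring satisfy
$$e(I_1I_2I_3I_4I_5)\geqslant 4\sum_{i\in\Z/5}e(I_i,I_{i+1}),$$
and this fails on $\HH_{2,5}$ (Example \ref{exhorn}).

In higher dimension, a constraint of a different kind appears for three ideals.

\begin{theorem}[Section \ref{sthree}]\label{ththree}
Let $d\geqslant 3$. Given $\m$-primary ideals $I_1,I_2,I_3$ and $L_1,\ldots,L_{d-3}$, write $e_{abc}=e(I_a,I_b,I_c,L_1,\ldots,L_{d-3})$. Then
$$5e_{112}+4e_{123}+8e_{223}\;\leqslant\; e_{111}+5e_{122}+4e_{113}+4e_{222}+4e_{233}.\eqno{(*)}$$
For all $d\geqslant 3$ and $k\geqslant 3$, there is a positive array with completely positive slices that violates an instance of $(*)$.
\end{theorem}

\begin{remark}
1. We do not describe the cone $\MM_{d,k}$ when both $d$ and $k$ are at least $3$, and we do not know whether it equals $\NN_{d,k}$ in this range. What we prove there is that it is smaller than the cone of arrays with completely positive slices.

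2. In the global setting, Shephard \cite{Sh} proved that the Alexandrov--Fenchel inequalities form a full set for two bodies, and that the known inequalities do not form a full set for $d+2$ bodies. Huh \cite{H12} proved an algebraic counterpart of the first result. Further global obstructions are found in \cite{AS} and \cite{H22}. Those results concern forms of Lorentzian signature, whereas the local forms are semidefinite.

3. For a regular ring of dimension two, complete positivity can be read from Noether's formula, which expresses $e(I,J)$ as a sum of products of multiplicities at infinitely near points. For singular rings we use instead a classical fact of matrix theory, the complete positivity of inverse Stieltjes matrices (see \cite{BS}), whose proof is included below. The reduction to resolutions of surfaces goes back to Teissier \cite{T77}.

4. The proof of $(*)$ uses the principle of Beurling and Deny \cite{BD} that a Dirichlet form does not increase when a function is replaced by its absolute value. Here the function is the difference of the orders of two ideals along valuations. Its absolute value is expressed through a fourth ideal, $I_2+I_3$. We use this auxiliary ideal in two different slices and then eliminate it.
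\end{remark}

\subsection{Structure of the paper}

In Section \ref{spair} we establish two properties of the local intersection pairing. The first one gives the description of the two-dimensional case in Section \ref{ssurf}. The second one gives the inequality for three ideals in Section \ref{sthree}. In Section \ref{sclass} we deduce Theorem \ref{thclass}.

\section{The local intersection pairing}\label{spair}

\begin{conv}
All ideals whose multiplicities are considered are $\m$-primary. We denote by $[I]$ the basis vector corresponding to $I$ in the real vector space freely generated by such ideals. The mixed multiplicity extends to a symmetric $d$-linear form on this space, also denoted by $e$. Thus $[J]+[K]$ is a formal sum, which should not be confused with the basis vector $[J+K]$.
\end{conv}

\subsection{Standard facts}

We use the following known properties. For (F1)--(F4), see \cite{T73} and \cite[Chapters 11 and 17]{HS}. For (F5), see \cite{L69}, \cite{L78} and \cite{Ra}.

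\medskip

(F1) Mixed multiplicities are positive. If $J\subset S$, then
$$e(J,I_2,\ldots,I_d)\geqslant e(S,I_2,\ldots,I_d).$$

(F2) Mixed multiplicities do not change when $R$ is replaced by $R[t]_{\m R[t]}$ or by its completion.

(F3) Assume that $d\geqslant 3$ and that the residue field is infinite. Given finitely many ideals and one more ideal $L$, there is a (superficial) element $x\in L$ such that $\dim R/(x)=d-1$ and
$$e_R(I_1,\ldots,I_{d-1},L)=e_{R/(x)}(I_1,\ldots,I_{d-1})$$
for all $I_1,\ldots,I_{d-1}$ chosen, with repetitions, among the given ideals.

(F4) We have $e_R=\sum_{\mathfrak p}\ell(R_{\mathfrak p})\,e_{R/\mathfrak p}$, where $\mathfrak p$ runs over the primes with $\dim R/\mathfrak p=d$. If $R$ is a complete domain, then its normalization $R'$ is a complete local domain, finite over $R$, and $e_R$ equals $e_{R'}$ times the degree of the residue field extension.

(F5) Let $R$ be a complete normal local domain of dimension two. Given finitely many ideals, there is a resolution $Y\to\operatorname{Spec}R$ on which each of them is invertible: $I\mathcal O_Y=\mathcal O_Y(-D_I)$. Here $D_I=\sum_r\operatorname{ord}_{E_r}(I)\,E_r$, and the $E_r$ are the components of the closed fiber. The matrix $(E_r\cdot E_s)$ is negative definite, and
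$$E_r\cdot E_s\geqslant 0\ \mbox{ for } r\ne s,\qquad D_I\cdot E_r\leqslant 0,\qquad e(I,J)=-D_I\cdot D_J .$$

\subsection{A matrix model of the pairing}

\begin{definition}
A \emph{Stieltjes matrix} is a real symmetric positive definite matrix with non-positive off-diagonal entries.
\end{definition}

Inequalities and minima of vectors are understood coordinatewise. Fix ideals $L_1,\ldots,L_{d-2}$ and consider the pairing
$$q(u,v)=e\bigl(u,v,[L_1],\ldots,[L_{d-2}]\bigr).$$

\begin{lemma}\label{lmodel}
For every finite set $\mathcal I$ of ideals, there are an $N\times N$ Stieltjes matrix $Q$ and vectors $u_I\in\R^N$, $I\in\mathcal I$, such that

1) $q([I],[J])=u_I^TQu_J$;

2) $Qu_I\geqslant 0$;

3) $u_{J+K}=\min(u_J,u_K)$ whenever $J$, $K$ and $J+K$ belong to $\mathcal I$.
\end{lemma}

\begin{proof}
By (F2) we may assume that the residue field is infinite. Applying (F3) to $L_1,\ldots,L_{d-2}$ in turn, we identify $q$ on $\mathcal I$ with the mixed multiplicity in a ring of dimension two. By (F2) and (F4), the latter equals $\sum_\nu c_\nu e_{R_\nu}$ with $c_\nu>0$, for finitely many complete normal domains $R_\nu$ of dimension two. At every step the ideals are replaced by their extensions, and extension commutes with taking sums of ideals.

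Apply (F5) to each $R_\nu$. Let $Q$ be the block diagonal matrix with the blocks $-c_\nu(E_r\cdot E_s)$, and let $u_I$ be the vector of the orders of $I$ along all the curves $E_r$. Then $Q$ is a Stieltjes matrix, and (1) and (2) follow from (F5). Property (3) holds because each $\operatorname{ord}_{E_r}$ is a valuation.
\end{proof}

\begin{lemma}\label{lschur}
Let $Q$ be a Stieltjes matrix, and let $u_1,\ldots,u_k$ be vectors with $Qu_i\geqslant 0$. Then the matrix $(u_i^TQu_j)$ is completely positive.
\end{lemma}

\begin{proof}
We use induction on the size $N$ of $Q$, the case $N=0$ being trivial. Define the Schur complement $Q'$ by
$$Q'_{rs}=Q_{rs}-Q_{r1}Q_{1s}/Q_{11},\qquad r,s\geqslant 2 .$$
It is positive definite. Its off-diagonal entries are non-positive, because $Q_{r1}Q_{1s}\geqslant 0$. Let $u_i'$ be $u_i$ with the first coordinate deleted. Then
$$(Q'u_i')_r=(Qu_i)_r-\frac{Q_{r1}}{Q_{11}}\,(Qu_i)_1\geqslant 0,$$
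$$u_i^TQu_j=\frac{(Qu_i)_1\,(Qu_j)_1}{Q_{11}}+(u_i')^TQ'u_j' .$$
The first summand is the $(i,j)$ entry of $aa^T$ for a non-negative vector $a$. The second summands form a completely positive matrix by induction.
\end{proof}

\subsection{Two properties of the pairing}

\begin{definition}
The \emph{absolute value} of the difference $g=[J]-[K]$ is
$$|g|=[J]+[K]-2[J+K].$$
\end{definition}

The order of $|g|$ along any valuation is the absolute value of the order of $g$, which explains the name. Note that $|g|$ does not depend on the ideals $L_1,\ldots,L_{d-2}$ that define $q$.

\begin{proposition}\label{ppair}
For any choice of $L_1,\ldots,L_{d-2}$, the following holds.

1) For any ideals $I_1,\ldots,I_k$, the matrix $\bigl(q([I_i],[I_j])\bigr)$ is completely positive. In particular, $q$ is positive semidefinite.

2) For $g=[J]-[K]$ and any ideal $I$, we have
$$\bigl|q([I],g)\bigr|\leqslant q([I],|g|)\qquad\mbox{and}\qquad q(|g|,|g|)\leqslant q(g,g).$$
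\end{proposition}

\begin{proof}
Part 1 follows from Lemmas \ref{lmodel} and \ref{lschur}.

For Part 2, set $g_+=[J]-[J+K]$ and $g_-=[K]-[J+K]$, so that $g=g_+-g_-$ and $|g|=g_++g_-$. By (F1) we have $q([I],g_\pm)\geqslant 0$, which gives the first inequality.

Now apply Lemma \ref{lmodel} to $\{J,K,J+K\}$. The vectors $u_J-u_{J+K}$ and $u_K-u_{J+K}$ are non-negative and have disjoint supports. Hence only off-diagonal entries of $Q$ contribute to $q(g_+,g_-)$, and this number is non-positive. Therefore
$$q(|g|,|g|)-q(g,g)=4q(g_+,g_-)\leqslant 0 .$$
\end{proof}

\section{Dimension two}\label{ssurf}

\subsection{Realizing completely positive matrices}

We use Newton polygons whose edges have widely separated slopes. Recall that in $\C[[x,y]]$
$$e\bigl((x^a,y^b),(x^{a'},y^{b'})\bigr)=\min(ab',a'b).$$
Indeed, the left hand side is the intersection number at the origin of the curves $x^a=cy^b$ and $x^{a'}=c'y^{b'}$ with generic $c$ and $c'$.

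\begin{proof}[Proof of Theorem \ref{thcp}]
Completely positive matrices form a closed convex cone \cite{BS}. So the first statement follows from Proposition \ref{ppair}.1. Since $\NN_{2,k}\subset\MM_{2,k}$, it remains to prove that $AA^T\in\NN_{2,k}$ for every non-negative $k\times N$ matrix $A=(a_{ir})$.

The set $\NN_{2,k}$ is closed and invariant under scaling, so we may assume that the $a_{ir}$ are positive integers. For a positive integer $n$, consider the monomial ideals
$$P_r=\bigl(x^{n^r},\,y^{n^{N-r}}\bigr),\qquad I_i=\prod_{r=1}^N P_r^{\,a_{ir}} .$$
We have $e(P_r,P_s)=n^{N-|r-s|}$. By additivity,
$$n^{-N}e(I_i,I_j)=\sum_{r,s}a_{ir}a_{js}\,n^{-|r-s|}.$$
As $n\to\infty$, this tends to $\sum_r a_{ir}a_{jr}=(AA^T)_{ij}$.
\end{proof}

\subsection{Inequalities attached to graphs}

By Theorem \ref{thcp}, a linear inequality $\sum c_{ij}\,e(I_i,I_j)\geqslant 0$ holds in all two-dimensional local rings if and only if $\sum c_{ij}x_ix_j\geqslant 0$ for all $x\geqslant 0$. In other words, it is enough to test it on powers of the maximal ideal of $\C[[x,y]]$.

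\begin{corollary}\label{cturan}
Let $G$ be a graph on $\{1,\ldots,k\}$ whose largest clique has $\omega$ vertices. In every two-dimensional local ring, we have
$$2\sum_{\{i,j\}\in G}e(I_i,I_j)\leqslant\Bigl(1-\frac1\omega\Bigr)\,e(I_1\cdots I_k).$$
\end{corollary}

\begin{proof}
We have $e(I_1\cdots I_k)=\sum_{i,j}e(I_i,I_j)$. The Motzkin--Straus theorem \cite{MS} states that $2\sum_{\{i,j\}\in G}x_ix_j\leqslant(1-1/\omega)(\sum_i x_i)^2$ for all $x\geqslant 0$.
\end{proof}

\begin{example}\label{exhorn}
For the $5$-cycle, the corollary reads
$$4\sum_{i\in\Z/5} e(I_i,I_{i+1})\leqslant\sum_{i,j}e(I_i,I_j).$$
The corresponding quadratic form is known as the Horn form. Consider the circulant matrix with the first row $(5,3,0,0,3)$. It is non-negative, and its smallest eigenvalue is $5+6\cos(4\pi/5)>0$, so it belongs to $\HH_{2,5}$. For this matrix the left hand side equals $60$ and the right hand side equals $55$. Thus it does not belong to $\MM_{2,5}$.
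\end{example}

\section{Three ideals in higher dimension}\label{sthree}

\subsection{An inequality connecting two slices}

Assume that $d\geqslant 3$. Fix ideals $I_1,I_2,I_3$ and $L_1,\ldots,L_{d-3}$, and write
$$\langle u,v,w\rangle=e\bigl(u,v,w,[L_1],\ldots,[L_{d-3}]\bigr),$$
$$a=[I_1],\quad b=[I_2],\quad c=[I_3],\qquad g=b-c,\quad z=a-2b+c .$$

\begin{proposition}\label{pthree}
We have
$$|\langle a,a,g\rangle|+|\langle a,c,g\rangle|\;\leqslant\;
\sqrt{\langle a,z,z\rangle\,\langle a,g,g\rangle}+2\sqrt{\langle b,a,a\rangle\,\langle b,g,g\rangle}.$$
\end{proposition}

\begin{proof}
Proposition \ref{ppair} applies to both pairings $\langle a,\cdot,\cdot\rangle$ and $\langle b,\cdot,\cdot\rangle$, with the same element $|g|$. Its first inequality and the identity $a+c=z+2b$ give
$$|\langle a,a,g\rangle|+|\langle a,c,g\rangle|\leqslant\langle a,a+c,|g|\rangle=\langle a,z,|g|\rangle+2\langle b,a,|g|\rangle .$$
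Both pairings are positive semidefinite. We apply the Cauchy--Schwarz inequality in the first pairing to the first term, and in the second pairing to the second term. Together with the second inequality of Proposition \ref{ppair}.2, this yields
\begin{align*}
\langle a,z,|g|\rangle^2&\leqslant\langle a,z,z\rangle\,\langle a,|g|,|g|\rangle\leqslant\langle a,z,z\rangle\,\langle a,g,g\rangle,\\
\langle b,a,|g|\rangle^2&\leqslant\langle b,a,a\rangle\,\langle b,|g|,|g|\rangle\leqslant\langle b,a,a\rangle\,\langle b,g,g\rangle .\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{clin}
The inequality $(*)$ holds.
\end{corollary}

\begin{proof}
Multiply the inequality of Proposition \ref{pthree} by $2$. Using $2\sqrt{st}\leqslant s+t$ for the first root and $4\sqrt{st}\leqslant s+4t$ for the second one, we obtain
$$2\langle a,a,g\rangle-2\langle a,c,g\rangle\leqslant\langle a,z,z\rangle+\langle a,g,g\rangle+\langle b,a,a\rangle+4\langle b,g,g\rangle .$$
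In the notation of Theorem \ref{ththree}, we have $\langle b,a,a\rangle=e_{112}$ and
\begin{align*}
\langle a,a,g\rangle-\langle a,c,g\rangle&=e_{112}-e_{113}-e_{123}+e_{133},\\
\langle a,z,z\rangle&=e_{111}+4e_{122}+e_{133}-4e_{112}+2e_{113}-4e_{123},\\
\langle a,g,g\rangle&=e_{122}-2e_{123}+e_{133},\\
\langle b,g,g\rangle&=e_{222}-2e_{223}+e_{233}.
\end{align*}
After substitution the terms $e_{133}$ cancel, and the remaining terms give $(*)$.
\end{proof}

\subsection{Arrays that are not realizable}

\begin{example}\label{excubic}
Consider the array with $d=k=3$ given, in the notation of Theorem \ref{ththree}, by
$$\begin{array}{cccccccccc}
e_{111}&e_{112}&e_{113}&e_{122}&e_{123}&e_{133}&e_{222}&e_{223}&e_{233}&e_{333}\\
3&2&1&2&2&3&5&5&5&11
\end{array}$$
Its slices $(e_{1ij})$, $(e_{2ij})$ and $(e_{3ij})$ are
$$\begin{pmatrix}3&2&1\\2&2&2\\1&2&3\end{pmatrix},\qquad
\begin{pmatrix}2&2&2\\2&5&5\\2&5&5\end{pmatrix},\qquad
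\begin{pmatrix}1&2&3\\2&5&5\\3&5&11\end{pmatrix}.$$
They are positive semidefinite, since the corresponding quadratic forms are
\begin{gather*}
2(x_1+x_2+x_3)^2+(x_1-x_3)^2,\qquad 2(x_1+x_2+x_3)^2+3(x_2+x_3)^2,\\
(x_1+2x_2+3x_3)^2+(x_2-x_3)^2+x_3^2 .
\end{gather*}
So the array belongs to $\HH_{3,3}$. However, the left hand side of $(*)$ equals $58$, and the right hand side equals $57$. In Proposition \ref{pthree}, the two sides would equal $2$ and $0$.
\end{example}

The following lemma carries this example to all dimensions.

\begin{lemma}\label{lext}
For every array $e\in\HH_{d,3}$ with positive entries, there is an array $e'\in\HH_{d+1,3}$ with positive entries such that $e'_{\alpha+\varepsilon_3}=e_\alpha$ for all $\alpha$.
\end{lemma}

\begin{proof}
It remains to define the entries whose index has the last coordinate $0$. Set
$$e'_{(j,\,d+1-j,\,0)}=T\cdot 2^{j^2},\qquad j=0,\ldots,d+1,$$
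where $T$ is large. A slice of $e'$ with $\beta_3>0$ is a slice of $e$. For $\beta=(j,d-1-j,0)$, the upper left $2\times 2$ block of the slice equals
$$T\begin{pmatrix}2^{(j+2)^2}&2^{(j+1)^2}\\ 2^{(j+1)^2}&2^{j^2}\end{pmatrix}.$$
It is positive definite, because $(j+2)^2+j^2>2(j+1)^2$. The other entries of this slice do not depend on $T$. Hence the Schur complement of the block tends to the lower right entry as $T\to\infty$. That entry is positive, so the slice is positive definite for large $T$.
\end{proof}

We shall use the theorem of Maxfield and Minc \cite{MMi}: a positive semidefinite matrix of size at most $4$ with non-negative entries is completely positive.

\begin{proof}[Proof of Theorem \ref{ththree}]
The inequality is Corollary \ref{clin}. Apply Lemma \ref{lext} to Example \ref{excubic} $d-3$ times. The resulting positive array in $\HH_{d,3}$ violates the instance of $(*)$ with $L_1=\ldots=L_{d-3}=I_3$. Its slices are completely positive by the Maxfield--Minc theorem.

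For $k>3$, assign to $\alpha\in\Z^k_{\geqslant 0}$ the entry of this array with the index $(\alpha_1,\alpha_2,\alpha_3+\ldots+\alpha_k)$. The new slices are obtained from the old ones by repeating the third row and column, so they are completely positive. The same instance of $(*)$ is violated.
\end{proof}

\section{Proof of the classification}\label{sclass}

We include the elementary case of two ideals for completeness.

\begin{lemma}\label{ltwo}
We have $\NN_{d,2}=\HH_{d,2}$.
\end{lemma}

\begin{proof}
Write an array in $\HH_{d,2}$ as the sequence $s_j=e_{(d-j,j)}$, $j=0,\ldots,d$. Adding a positive constant to all entries preserves the Hodge cone, so we may assume that all $s_j$ are positive. Semidefiniteness of the slices then means that the ratios $s_j/s_{j-1}$ do not decrease. By approximation, we may assume that $s_j/s_{j-1}=p_j/n$ for positive integers $n$ and $p_1\leqslant\ldots\leqslant p_d$.

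Take $I_1=\m^n$ and $I_2=(x_1^{p_1},\ldots,x_d^{p_d})$. The mixed multiplicity of $d-j$ copies of $\m$ and $j$ copies of $I_2$ is the multiplicity of the restriction of $I_2$ to a generic $j$-dimensional linear subspace \cite{T73}. On this subspace, $x_1,\ldots,x_j$ are coordinates. The other generators of $I_2$ lie in $\m^{p_j}$, and hence in the integral closure of $(x_1^{p_1},\ldots,x_j^{p_j})$. So this multiplicity equals $p_1\cdots p_j$. The array of $I_1$ and $I_2$ is therefore
$$n^{d-j}p_1\cdots p_j=(n^d/s_0)\,s_j,\qquad j=0,\ldots,d,$$
which is a positive multiple of the given one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thclass}]
The implication $(2)\Rightarrow(1)$ follows from the inclusions $\NN_{d,k}\subset\MM_{d,k}\subset\HH_{d,k}$.

$(3)\Rightarrow(2)$. For $k=2$ this is Lemma \ref{ltwo}. For $d=2$ and $k\leqslant 4$, every matrix in $\HH_{2,k}$ is completely positive by the Maxfield--Minc theorem. So it belongs to $\NN_{2,k}$ by Theorem \ref{thcp}.

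$(1)\Rightarrow(3)$. Assume that (3) fails. If $d=2$ and $k\geqslant 5$, then the matrix of Example \ref{exhorn}, extended by zeros, belongs to $\HH_{2,k}\setminus\MM_{2,k}$. Otherwise $d\geqslant 3$ and $k\geqslant 3$. The inequality $(*)$ is linear and non-strict, so it holds on the whole of $\MM_{d,k}$, and Theorem \ref{ththree} provides an array in $\HH_{d,k}\setminus\MM_{d,k}$.
\end{proof}

\end{document}
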